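# Global dispersive estimates for wave equations on radiating space-times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the wave equation on asymptotically flat space-times which carry outgoing radiation. Near the light cone the derivatives of such a metric decay no faster than the metric itself. We prove that localized energy estimates nevertheless imply global Strichartz estimates, with no loss, for all non-endpoint exponents. The result is unconditional for small perturbations of the flat metric, and for large ones which decay in time. It applies to the solutions of the Einstein equations constructed by Lindblad and Rodnianski.

**Contents.** 1. Introduction. 2. Notations. 3. Localized energy estimates. 4. A reduction to the wave zone. 5. The half wave decomposition. 6. A model evolution and Strichartz estimates. 7. Phase space bounds. 8. The estimate for the model evolution. 9. Applications and an example.

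## 1. Introduction

Consider first the flat operator $\Box=-\partial_t^2+\Delta$ in $\mathbb R\times\mathbb R^n$, $n\ge3$. The spreading of its waves is quantified by the Strichartz estimates [Str], [GV], [KeT],
$$\|\phi\|_{L^p\dot W^{s,q}}\lesssim\|\partial\phi(0)\|_{L^2}+\|\Box\phi\|_{L^1L^2},\tag{1.1}$$
where $\partial$ is the space-time gradient. We call $(p,q,s)$ admissible if
$$\frac2p+\frac{n-1}q\le\frac{n-1}2,\qquad \frac1p+\frac nq=\frac n2-1+s,\qquad 2<p\le\infty,\quad 2\le q<\infty,$$
and sharp if the first relation is an equality. Our question is whether (1.1) holds for the wave operator $\Box_g$ of a radiating space-time. We write $h^{\alpha\beta}=g^{\alpha\beta}-m^{\alpha\beta}$, with $m$ the Minkowski metric.

On bounded time intervals, (1.1) holds for $C^2$ metrics [Sm1], [Ta1] and can fail for rougher ones [SmT]. Global estimates for compactly supported nontrapping perturbations go back to [SS]. For long range, time dependent metrics, Metcalfe and Tataru [MT] derived them from localized energy estimates under the condition
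$$\sum_j\sup_{|x|\approx2^j}\big(|h|+|x||\partial h|+|x|^2|\partial^2h|\big)<\infty.\tag{1.2}$$
Their theorem handles the far region in the black hole results [MMTT], [To], and it supplies the dispersive input to the scattering theorem of Looi and Tohaneanu [LT].

However, (1.2) excludes gravitational radiation. Near the light cone a radiating metric behaves like $h\approx r^{-1}F(t-r,\omega)$, where $x=r\omega$. Its curvature has size $r^{-1}$ instead of $o(r^{-2})$. This is what happens in the dynamical solutions of the Einstein equations found in [CK], [LR]. Weighted energy and pointwise bounds on such backgrounds are well developed, see [O], [OS], [Mos], [HV], [H]. To our knowledge, global Strichartz estimates for finite energy waves have not been available.

Three features of the problem shape the proof. The first concerns rays which follow the cone and remain in the radiation for a long time. These mainly feel the components of $h$ which are contracted with $du$, $u=t-r$. We shall assume that those components are better behaved, as they are for the Einstein equations.

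The second concerns rays which cross the cone. After rescaling to unit size, the metric they meet is only slightly better than $H^1$ in the variable $u$. During the crossing we therefore evolve in $u$ rather than in $t$, since dispersive bounds need no regularity in the evolution variable. Evolutions in a spatial variable are used in a similar way for spectral cluster bounds [Sm2].

The third is the summation over dyadic time intervals. We sort outgoing waves by frequency and by the distance $B$ at which their rays miss the origin. The substitution $\rho=B/t$ turns the entire future of such a wave into a semiclassical evolution on a unit interval. Each ray spends only boundedly many dyadic intervals crossing the cone, and we express this as a localized energy estimate. Away from the crossing we use a parametrix for a regularized symbol. Its errors are placed in the dual localized energy space, as in [ST], [MT].

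We now state the assumptions. The metric $g$ is smooth on $[0,\infty)\times\mathbb R^n$, both $g$ and $g^{-1}$ are bounded, and the time slices are uniformly space-like. The wave zone is $\mathcal W=\{t\ge1,\ |u|\le t/2\}$. Fix $0<\delta<1/2$. Outside $\mathcal W$ we assume
$$|\partial^jh|\le\epsilon\langle x\rangle^{-j-\delta},\qquad j\le2.\tag{1.3}$$
Let $L=\partial_t+\partial_r$, let $\Omega$ denote the rotations, and let $Z\in\{tL,\Omega,\langle u\rangle\partial_r\}$. In $\mathcal W$ we assume, for $|I|\le N$ with $N=N(n)$ large,
$$|Z^Ih|\le\epsilon t^{-\delta},\qquad |Z^I\partial_rh|\le\epsilon t^{-\frac12-\delta}\langle u\rangle^{-\frac12},\tag{1.4}$$
$$|Z^Ih(du,du)|+|Z^Ih(du,r\,d\omega)|\le\epsilon t^{-1-\delta}\langle u\rangle,\tag{1.5}$$
$$|Z^I\partial_r^2h(du,du)|\le\epsilon t^{-\frac32-\delta}\langle u\rangle^{-\frac12}.\tag{1.6}$$
The last two conditions are automatic in Bondi type coordinates, where these components vanish. The first allows radiation which decays as slowly as $t^{-1/2-\delta}$.

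Solutions and source terms are measured by
$$\|\phi\|_E=\|\partial\phi\|_{L^\infty L^2}+\|\langle x\rangle^{-\frac{1+\delta}2}\partial\phi\|_{L^2}+\|\langle x\rangle^{-\frac{3+\delta}2}\phi\|_{L^2},\qquad\|f\|_Y=\|\langle x\rangle^{\frac{1+\delta}2}f\|_{L^2}.$$

**Definition 1.** The metric $g$ satisfies the localized energy estimates if $\|\phi\|_E\lesssim\|\partial\phi(t_0)\|_{L^2}$ for all solutions of $\Box_g\phi=0$, uniformly in $t_0\ge0$.

**Theorem 2.** *Assume (1.3)–(1.6). If $\epsilon$ is small, then $g$ satisfies the localized energy estimates. The same is true for any $\epsilon$ if $\langle x\rangle$ can be replaced by $1+t+r$ in (1.3).*

Our main result needs no smallness.

**Theorem 3.** *Assume (1.3)–(1.6), and let $(p,q,s)$ be admissible.*

*a) We have*
$$\|\phi\|_{L^p\dot W^{s,q}}\lesssim\|\phi\|_E+\|\Box_g\phi\|_Y.\tag{1.7}$$

*b) If $g$ satisfies the localized energy estimates, in particular in both cases of Theorem 2, then on $[t_0,\infty)$, uniformly in $t_0\ge0$,*
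$$\|\phi\|_{L^p\dot W^{s,q}}\lesssim\|\partial\phi(t_0)\|_{L^2}+\|\Box_g\phi\|_{L^1L^2}.\tag{1.8}$$

**Theorem 4.** *Let $g$ be a solution of the Einstein vacuum or Einstein–scalar field equations given by [LR, Theorem 1.1], with sufficiently regular and small data. After a time independent change of the radial variable, $g$ satisfies (1.3)–(1.6) with small $\epsilon$. In particular (1.8) holds.*

This also extends the scattering theorem of [LT] to radiating backgrounds.

**Corollary 5.** *Let $n=3$ and assume (1.3)–(1.6) with small $\epsilon$. Let $\phi\in L^5_{loc}L^{10}$ be a global finite energy solution of $\Box_g\phi=\phi^5$, of any size. Then $\phi\in L^5L^{10}$, and $\phi$ scatters in the energy norm to a solution of $\Box_g\phi=0$.*

The existence of global solutions is a local question, for which we refer to the discussion in [LT].

**Remark 6.** The exponent in the second part of (1.4) is sharp: (1.8) fails if $\delta$ is replaced by $0$ there (Section 9). We do not treat the endpoint $p=2$, or sources in dual Strichartz spaces. We also use more derivatives of $g$ than (1.2) does.

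Section 3 contains the multiplier estimates, and Sections 4 and 5 reduce Theorem 3 to first order equations in the wave zone. In Section 6 we state two semiclassical estimates and deduce the theorem from them. They are proved in Sections 7 and 8. The last section treats Theorem 4, Corollary 5 and Remark 6.

## 2. Notations

We write $\|\cdot\|$ for the $L^2$ norm at a fixed time, and $\tau=1+2t+r$. The cutoff $0\le\chi\le1$ is smooth, equals $1$ in the unit ball, and is supported in the ball of radius $2$. The letters $\lambda,B,T,\varrho$ denote dyadic numbers. We set
$$\kappa=\delta/4,\qquad\sigma=\tfrac12-\kappa.$$
We fix dyadic constants $\rho_1\ll1\ll C_0$, then $c_0\ll1$, and finally a large radius $R$.

By Sobolev embeddings we may take $(p,q,s)$ sharp and $p<\infty$. Then $0<s<1$ and
$$1-s=n\Big(\frac12-\frac1q\Big)-\frac1p=\frac12-\frac1q+\frac1p.\tag{2.1}$$

Symbols $b(z,\zeta)$, $z=(u,y)\in\mathbb R\times\mathbb R^{n-1}$, are supported in $|\zeta|\lesssim1$ unless a linear term is displayed. Symbol bounds are always meant to hold for all $\zeta$ derivatives too. The left quantization is
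$$\operatorname{Op}(b)f(z)=\int\hat b(z,\ell)f(z+\hbar\ell)\,d\ell.\tag{2.2}$$
It is dominated by the maximal function, so it is bounded on $L^2$ with any $A_2$ weight, such as $(|u|+d_0)^{-2\sigma}$. The Littlewood–Paley inequality also holds with such weights [Ku].

By (2.2), the remainder $\mathcal R(b_1,b_2)=\operatorname{Op}(b_1)\operatorname{Op}(b_2)-\operatorname{Op}(b_1b_2)$ is an integral of translations, with coefficients
$$\hat b_1(z,\ell)\big(\hat b_2(z+\hbar\ell,\ell')-\hat b_2(z,\ell')\big).$$
Adjoints have a similar form. Let $k=A(|u|+d_0)^{-\sigma}$, with arbitrary $A,d_0>0$. Since $|\int_u^{u+v}k|\lesssim|v|k(u)$, the bound $|\partial_zb_2|\lesssim C+k$ implies
$$\|\mathcal R(b_1,b_2)f\|+\|(\operatorname{Op}(b_2)^*-\operatorname{Op}(\bar b_2))f\|\lesssim\hbar\|(C+k)f\|.\tag{2.3}$$
Commutators with smooth cutoffs will be computed by Taylor expansion in (2.2).

## 3. Localized energy estimates

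Let $\bar\partial=(L,r^{-1}\Omega)$. We need two further norms,
$$\|\phi\|_G=\|\langle u\rangle^{-\frac{1+\delta}2}\bar\partial\phi\|_{L^2(\mathcal W)},\qquad\|\phi\|_M=\Big\|\tau^{-\frac12}\Big(\frac{|\phi|}\tau+\frac{|u|}\tau|\partial\phi|+1_{\mathcal W}|\bar\partial\phi|\Big)\Big\|_{L^2}.$$

**Proposition 7.** *For any $\epsilon$ we have $\|\phi\|_G+\|\phi\|_M\lesssim\|\phi\|_E+\|\Box_g\phi\|_Y$.*

*Proof of Proposition 7 and Theorem 2.* We work with real $\phi$ on a finite time interval, and use flat multipliers. Write
$$(\Box_g-\Box)\phi=\partial_\alpha(h^{\alpha\beta}\partial_\beta\phi)+\tfrac12g(d\log|g|,d\phi).$$
In $\mathcal W$ we have $d\phi=\phi_t\,du+\varpi$ with $|\varpi|\lesssim|\bar\partial\phi|$. Hence (1.3)–(1.5) give
$$|(\partial h)(d\phi,d\phi)|+|g(d\log|g|,d\phi)||\partial\phi|\lesssim\epsilon\langle x\rangle^{-1-\delta}|\partial\phi|^2+\epsilon1_{\mathcal W}t^{-\frac12-\delta}\langle u\rangle^{-\frac12}|\bar\partial\phi||\partial\phi|.$$
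Consider a multiplier $X+b$, where $X$ is a bounded vector field, $|\partial X|+|b|\lesssim\langle x\rangle^{-1}$ and $|\partial b|\lesssim\langle x\rangle^{-2}$. Integration by parts and Hardy's inequality yield
$$\Big|\iint(\Box_g-\Box)\phi\,(X+b)\phi\Big|\lesssim\epsilon\|\phi\|_E(\|\phi\|_E+\|\phi\|_G).\tag{3.1}$$

The first multiplier is Alinhac's ghost weight [Al], $X=w(u)\partial_t$ with $w(u)=\int_u^\infty\langle v\rangle^{-1-\delta}dv$. Its flat bulk term controls $\|\phi\|_G^2$. In $\mathcal W$ the derivative of $w$ produces, in addition to (3.1), the error
$$w'\big(\tfrac12h(d\phi,d\phi)-h(du,d\phi)\phi_t\big)=\tfrac12w'\big(h(\varpi,\varpi)-h(du,du)\phi_t^2\big).$$
By (1.5) its integral is at most $C\epsilon(\|\phi\|_E^2+\|t^{-\delta/2}\langle u\rangle^{-\frac{1+\delta}2}\bar\partial\phi\|_{L^2(\mathcal W)}^2)$. The last term is absorbed for large $t$, and is controlled by the energy for bounded $t$. This proves the $G$ bound.

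Next we use $\partial_t$ and the multipliers $(r+2^j)^{-1}(r\partial_r+\frac{n-1}2)$ of [MS], summed over $j\ge0$ with weights $2^{-j\delta}$. In the flat case they control $\|\phi\|_E^2$ by the energy at any one time. For small $\epsilon$ all the errors above are absorbed, which proves the first part of Theorem 2. For the second part, apply this on $[T_0,\infty)$ with $\delta/2$ in place of $\delta$ and $T_0$ large, and use the usual energy estimate on $[0,T_0]$.

For the $M$ bound we use a weighted form of the conformal multiplier [Mor]. Set $v=t+r$, $\underline L=\partial_t-\partial_r$, $\Phi=r^{\frac{n-1}2}\phi$, and
$$Q=r^{-2}\big(|\nabla_\omega\Phi|^2+\tfrac{(n-1)(n-3)}4\Phi^2\big).$$
Since $L(v^2/r^2)+\underline L(u^2/r^2)=0$, modulo an angular divergence we have
$$-2r^{\frac{n-1}2}\Box\phi\,(v^2L+u^2\underline L)\Phi=\underline L\big(v^2|L\Phi|^2+u^2Q\big)+L\big(u^2|\underline L\Phi|^2+v^2Q\big).\tag{3.2}$$
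Multiply by $\tau^{-2}$ and integrate in $dt\,dr\,d\omega$. The resulting multiplier is covered by (3.1), and the boundary terms are bounded by the energy. As $L\tau=3$ and $\underline L\tau=1$, we control
$$\iint\tau^{-3}\big(v^2|L\Phi|^2+u^2|\underline L\Phi|^2+v^2Q\big).$$
Integrating $L(\tau^{-2}\Phi^2)$ then bounds $\iint\tau^{-3}\Phi^2$. Hardy's inequality in $r$ converts the bounds for $\Phi$ into bounds for $\phi$ in $r\le t/2$. The region $\tau\lesssim1$ is covered by the $E$ norm. ∎

## 4. A reduction to the wave zone

Part (b) of Theorem 3 follows from part (a) and Duhamel's formula. To prove (a), we normalize the right side of (1.7) to $1$.

On unit time intervals, $\chi(x/R)\phi$ is estimated by the local Strichartz estimates of [Ta1]. These bounds are square summable by the definition of $E$. We may therefore assume that $\phi$ is supported in $r\ge R$. Let $\chi_{\mathcal W}=\chi(u/c_0t)$.

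Away from the cone we use the following case of [MT, Theorem 6]. Suppose that the sum in (1.2) and the sum $\sum_j\sup_{|x|\approx2^j}(|x||b|+|x|^2|\partial b|)$ are small. Then (1.1) holds for $\partial_\alpha g^{\alpha\beta}\partial_\beta+b^\alpha\partial_\alpha$, with the source in $L^1L^2+Y$.

Cut $h$ off to $\{r\ge R/2,\ |u|\ge c_0t/2\}$ and extend it to $t<0$. For large $R$ the resulting metric satisfies this condition. Decompose $(1-\chi_{\mathcal W})\phi=\sum_T\phi_T$, with $\tau\approx T$ on the support of $\phi_T$. Proposition 7 and Hardy's inequality give
$$\sum_T\big(\|\partial\phi_T(0)\|^2+\|\Box_g\phi_T\|^2_{L^1L^2+Y}\big)\lesssim1.$$
At a fixed time the supports of the $\phi_T$ are a ball and dyadic annuli, with bounded overlap. Interpolation between $s=0$ and $s=1$ gives $\|\sum\phi_T\|_{\dot W^{s,q}}^2\lesssim\sum\|\phi_T\|_{\dot W^{s,q}}^2$. Thus $(1-\chi_{\mathcal W})\phi$ satisfies (1.7), and it remains to prove the following.

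**Proposition 8.** $\|\chi_{\mathcal W}\phi\|_{L^p\dot W^{s,q}}\lesssim1$.

From now on $\Phi=r^{\frac{n-1}2}\chi_{\mathcal W}\phi$. By a finite partition of unity on the sphere, $\Phi$ is a sum of functions $\psi$ supported in small charts with coordinates $y$. We use the variables $(t,u,y)$, so that $\partial_t$ now stands for $L$, and the measure $du\,dy$. Let
$$\nabla=(\partial_u,t^{-1}\partial_y),\qquad\bar\partial\psi=(\partial_t\psi,\ t^{-1}\partial_y\psi,\ t^{-1}\psi).$$
The function $\psi$ is supported in $t\ge R/2$, $|u|\le2c_0t$. We have $\|\partial_u\psi\|+\|\bar\partial\psi\|\lesssim1$, and hence $\|\psi\|^2_{L^\infty_uL^2_y}\lesssim t$. With Proposition 7 this gives
$$\int\Big(t^{-1}\|\bar\partial\psi\|^2+t^{-3}\|u\,\partial_u\psi\|^2+t^{-6\kappa}\|\langle u\rangle^{-\sigma}\bar\partial\psi\|^2\Big)dt\lesssim1.\tag{4.1}$$

After division by $g^{tt}$, the equation becomes
$$\mathcal P\psi:=\partial_t^2\psi+2\nabla\cdot(a\,\partial_t\psi)+\partial_u\big(c\,\partial_u\psi+2t^{-1}\beta\cdot\partial_y\psi\big)-t^{-2}\partial_y\cdot(\Gamma\partial_y\psi)=F+t^{-2}\mathcal D\Phi.\tag{4.2}$$
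Here $c=g^{uu}/g^{tt}$, $\beta=tg^{uy}/g^{tt}$, and $\mathcal D$ is a fixed first order operator on the sphere, supported in the chart. The flat values of the coefficients are $a=(1,0)$, $c=0$, $\beta=0$ and $\Gamma=\Gamma^\flat(u/t,y)$.

We extend $\Gamma^\flat$ so that it is within $O(c_0)$ of the identity, and constant outside a compact set. We cut off the deviations from the flat values to $t\ge R/4$, $|u|\le4c_0t$. They satisfy (1.4). In addition, $c$ and $\beta$ satisfy (1.5), and $c$ satisfies (1.6).

The function $F$ collects four kinds of terms:

- the original source;
- terms containing $h$, bounded by $t^{-1-\delta}$ times a derivative, or by $t^{-\frac12-\delta}\langle u\rangle^{-\frac12}$ times a tangential derivative;
- the flat commutator with $\chi_{\mathcal W}$, supported in $|u|\approx t$;
- the error $O(|u|t^{-2})\bar\partial\Phi$ made by freezing the flat angular lower order terms at $u=0$.

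The bounds used for (4.1) therefore show that
$$\int t\,\|(t/\langle u\rangle)^\kappa F\|^2dt\lesssim1.\tag{4.3}$$

## 5. The half wave decomposition

In this section $\lambda t\ge1$, $\zeta=(\xi,\theta)$, and $\operatorname{Op}(b)=b(t,z,D_u/\lambda,D_y/\lambda t)$. This is the calculus of Section 2 in the variables $(u,ty)$, with $\hbar=\lambda^{-1}$.

Choose a real symbol $s_0$ supported in $|\zeta|\approx1$, with $\sum_\lambda(s_0(\zeta/\lambda)+s_0(-\zeta/\lambda))=1$. We require that it vanish near the negative $\xi$ axis and be independent of $\theta$ near $\theta=0$. Set $S_\lambda=\operatorname{Op}(s_0)$ and $\psi_\lambda=S_\lambda\psi$. Since $\psi$ is real, it equals $2\operatorname{Re}\sum_{\lambda t\ge1}\psi_\lambda$ up to frequencies $\lesssim1/t$. Let $\tilde s_0$ be a slightly larger cutoff, and $\tilde S=\operatorname{Op}(\tilde s_0)$.

We factor the principal symbol as
$$\nu^2+2(a\cdot\zeta)\nu+c\xi^2+2\xi\beta\cdot\theta-\Gamma(\theta,\theta)=(\nu-\mu^+)(\nu-\mu^-),\qquad\mu^+>\mu^-.$$
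In the flat case $\mu^\pm=-\xi\pm(\xi^2+\Gamma^\flat(\theta,\theta))^{1/2}$. Near the support of $\tilde s_0$ we have $\mu^-\approx-1$, and
$$\mu^+=J\big(\Gamma(\theta,\theta)-2\xi\beta\cdot\theta-c\xi^2\big),\qquad J=-1/\mu^-.\tag{5.1}$$
All symbols are cut off outside a neighborhood of that support.

Closeness to the outgoing radial direction on the cone is measured by
$$\Theta_u=\min\Big(1,\frac{\langle u\rangle+\lambda^{-1}}t\Big),\qquad\Theta_y=\min\Big(1,\frac{\langle D_y\rangle}{\lambda t}\Big).$$
We set
$$\|w\|_{(j)}=\|\Theta_u^jw\|+\|\Theta_y^jw\|,\qquad\|f\|_{\mathcal Y}=\inf_{f=f_1+f_2}\big(\|\Theta_u^{-\kappa}f_1\|+\|\Theta_y^{-\kappa}f_2\|\big).$$
Then $\|f\|\lesssim\|f\|_{\mathcal Y}\lesssim t^\kappa\|f\|$, and $\|\Theta_y^{-\kappa}f\|\approx\|f\|+(\lambda t)^\kappa\|f\|_{L^2_uH^{-\kappa}_y}$. Our operators are bounded on $\mathcal Y$, because $\Theta_u^{-2\kappa}\in A_2$ and the symbols are Lipschitz in $y$.

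**Proposition 9.** *We can write $\lambda\psi_\lambda=w_\lambda+v_\lambda$, with frequencies in the support of $\tilde s_0$, where*
$$(D_t-\lambda\operatorname{Op}(\mu^+))w_\lambda=F^+_\lambda,\qquad(D_t-\lambda\operatorname{Op}(\mu^-))v_\lambda=F^-_\lambda,$$
*so that the following holds. Define*
$$e^0_\lambda=t^{-\frac12}\big(\|v_\lambda\|+\|w_\lambda\|_{(1)}+t^{-\kappa}\|w_\lambda\|\big)+t^{-3\kappa}\big\|\langle u\rangle^{-\sigma}\big(|v_\lambda|+|(\lambda t)^{-1}D_yw_\lambda|\big)\big\|,$$
$$e_\lambda=e^0_\lambda+t^{-\frac12}\|w_\lambda\|_{(1-\kappa)}+t^{\frac12}\big(\|F^+_\lambda\|_{\mathcal Y}+\|F^-_\lambda\|_{\mathcal Y}\big),$$
*and $\mathcal X^2=\sum_{\rm charts}\sum_\lambda\int t^{-1}\|w_\lambda\|^2_{(1-\kappa)}dt$. Then*
$$\sum_\lambda\int(e^0_\lambda)^2dt\lesssim1,\qquad\sum_\lambda\int e_\lambda^2\,dt\lesssim1+\mathcal X^2.\tag{5.2}$$
*The integrals may be stopped at any finite time.*

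We first record a weighted commutator bound.

**Lemma 10.** *Let $T_\lambda=\lambda s_1(D/\lambda)$ with $s_1\in C_0^\infty(\mathbb R^n\setminus0)$. Let $|\partial b|\le\langle u\rangle^{-\sigma'}$ with $0\le\sigma'<1/2$. Then $\sum_\lambda\|[T_\lambda,b]f\|^2\lesssim\|\langle u\rangle^{-\sigma'}f\|^2$.*

*Proof.* Using random signs, it suffices to bound $[T,b]$ for $T=\sum\pm T_\lambda$. For $\sigma'=0$ this is the Calderón–Coifman–Meyer commutator theorem [CM].

In general, split $f$ into pieces supported in $\langle u\rangle\approx2^j$. On an enlargement of this set, $b$ agrees with a function of Lipschitz constant $O(2^{-j\sigma'})$, so the previous case applies there. Off the enlargement the kernel is $O(\langle u'\rangle^{-\sigma'}|z-z'|^{-n})$. Its integral in the remaining variables is $O(\langle u'\rangle^{-\sigma'}(\langle u\rangle+\langle u'\rangle)^{-1})$, and Hilbert's inequality concludes the proof. ∎

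*Proof of Proposition 9.* Define
$$\Psi_\lambda=(D_t-\lambda\operatorname{Op}(\mu^+))\psi_\lambda,\qquad v_\lambda=\tilde S\operatorname{Op}\big((\mu^--\mu^+)^{-1}\big)\Psi_\lambda,\qquad w_\lambda=\lambda\psi_\lambda-v_\lambda.$$
By (5.1), $\Psi_\lambda$ is a sum of dyadic pieces of $\bar\partial\psi$ and a term $c\operatorname{Op}(\xi^2J)\lambda\psi_\lambda$. Also $|c|\lesssim t^{-\delta}$ and $\langle u\rangle^{-\sigma}|c|\lesssim t^{-\sigma-\delta}$. So (4.1) and the weighted Littlewood–Paley inequality give
$$\sum_\lambda\int\big(t^{-1}\|\Psi_\lambda\|^2+t^{-6\kappa}\|\langle u\rangle^{-\sigma}\Psi_\lambda\|^2\big)dt\lesssim1,\tag{5.3}$$
and the first part of (5.2) follows in the same way.

Call a sequence $f_\lambda$ *acceptable* if $\sum_\lambda\int t\|f_\lambda\|^2_{\mathcal Y}dt\lesssim1+\mathcal X^2$. We must show that $F_\lambda^\pm$ are acceptable.

*Step 1.* Let $\mathcal P_0$ be $\mathcal P$ with all coefficients placed on the left. We claim that $\mathcal P_0\psi_\lambda$ is acceptable. It is the sum of the following terms.

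(i) $S_\lambda F$. This is acceptable by (4.3).

(ii) Terms in which $\partial_t$ falls on $S_\lambda$. These are $t^{-1}$ times a coefficient times a dyadic piece of $\bar\partial\psi$ with $|\theta|\approx1$. They are acceptable by (4.1).

(iii) Commutators $[S_\lambda\nabla,b]f$, where $b$ is the deviation of a coefficient from its flat value. Either $f$ is tangential and $|\nabla b|\lesssim t^{-\frac12-\delta}\langle u\rangle^{-\sigma}$, or $b=c$, $f=\partial_u\psi$ and $|\nabla c|\lesssim t^{-1-\delta}$. Lemma 10 and (4.1) apply in both cases.

(iv) The commutator with $\Gamma^\flat$. With $f=t^{-1}\partial_y\psi$, it equals
$$t^{-1}\partial_y[S_\lambda,\Gamma^\flat]f+t^{-1}(\partial_y\Gamma^\flat)S_\lambda f.$$
By Lemma 10 the first term is square summable even after applying $\Theta_y^{-1}$, with bound $t^{-1}\|f\|$. The $\mathcal Y$ norm of the second is $O(t^{-1}\|\Theta_y^{1-\kappa}\lambda\psi_\lambda\|)$.

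(v) $t^{-2}S_\lambda\mathcal D\Phi$. Here
$$\sum_\lambda\|\Theta_y^{-\kappa}S_\lambda\mathcal D\Phi\|^2\lesssim\|\Phi\|^2_{L^2_uH^1_\omega}+t^{2\kappa}\||D_u|^\kappa\Phi\|^2_{L^2_uH^{1-\kappa}_\omega}\lesssim t^2\sum_{\rm charts}\Big(\|\bar\partial\psi\|^2+\sum_\lambda\|\Theta_y^{1-\kappa}\lambda\psi_\lambda\|^2\Big).$$
This proves the claim.

*Step 2.* Let $b_1,b_2$ be any of the symbols formed from $\mu^\pm$ and the cutoffs. Then
$$\lambda\|\mathcal R(b_1,b_2)f\|_{\mathcal Y}+\|[\partial_t,\operatorname{Op}(b_2)]f\|_{\mathcal Y}\lesssim t^{-1}\|\Theta_y^{1-\kappa}f\|+t^{-\frac12-3\kappa}\|\langle u\rangle^{-\sigma}f\|.\tag{5.4}$$
Indeed, the deviation of $b_2$ from its flat value gives the second term, by (1.4) and (2.3). The flat value has the form $b(\zeta)+\theta\cdot b'(t,z,\zeta)$, since $\Gamma$ enters only through $\Gamma(\theta,\theta)$. The factor $\theta$ acts directly on $f$. The differences of $b'$ in (2.2) are $O((\lambda t)^{-1})$, and so are their $y$ derivatives. This gives the first term. The time derivative is treated in the same way.

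If $b_2=\mu^+$, then (5.1) and (1.5) show that the last term in (5.4) can be replaced by
$$t^{-\frac12-3\kappa}\|\langle u\rangle^{-\sigma}(\lambda t)^{-1}D_yf\|+t^{-1-3\kappa}\|f\|.$$
Consequently the left side of (5.4) is acceptable when $f=\Psi_\lambda$, and also when $f=\lambda\psi_\lambda$ and $b_2=\mu^+$.

*Step 3.* We have
$$(D_t-\lambda\operatorname{Op}(\mu^-))\Psi_\lambda=-\mathcal P_0\psi_\lambda+\lambda^2\mathcal R(\mu^-,\mu^+)\psi_\lambda-\lambda[D_t,\operatorname{Op}(\mu^+)]\psi_\lambda,$$
which is acceptable. Commuting with the operator that defines $v_\lambda$, we see from (5.4) that $F_\lambda^-$ is acceptable. Finally,
$$F^+_\lambda=\lambda\Psi_\lambda-\lambda\operatorname{Op}(\mu^--\mu^+)v_\lambda-F^-_\lambda.$$
Modulo acceptable terms this equals $\lambda(1-\tilde S)\Psi_\lambda=\lambda^2\mathcal R(\tilde s_0,\mu^+)\psi_\lambda$, which is acceptable as well. ∎

## 6. A model evolution and Strichartz estimates

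We now state two semiclassical estimates and show that they imply Proposition 8. In both, $\zeta=(\xi,\eta)$, $\operatorname{Op}(b)=b(z,\hbar D_z)$ and $\hbar\lesssim1$. The flat models are
$$H_0=\xi\mp(\xi^2+|\eta|^2/t^2)^{1/2},\qquad H_0=\rho^{-2}\big((\xi^2+\rho^2|\eta|^2)^{1/2}-\xi\big).\tag{6.1}$$
The first estimate concerns waves transversal to the surfaces $u=\text{const}$.

**Lemma 11.** *Let $H(t,z,\zeta)$, $t\approx1$, be a real symbol. Assume that $H$ and its derivatives in $(t,y)$ up to order two are bounded, and that $|\partial_uH|\lesssim1+k$, with $k$ as in (2.3). Let $P=P(\hbar D_z)$ be a frequency cutoff. Near its support assume that $H=H_0+O(c_0)$ and $|\partial_\xi H_0|\gtrsim1$. Here $H_0$ is one of the symbols (6.1), with $\rho=\varrho t$, $\varrho\le1$, in the second case. If $w$ is supported in $t\approx1$ and $(\hbar D_t+\operatorname{Op}(H))w=\hbar f$, then*
$$\|Pw\|_{L^p_tL^q_z}\lesssim\hbar^{s-1}\big(\|(1+k)w\|_{L^2}+\|f\|_{L^2}\big).$$

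For the second estimate, fix $\lambda$ and $B\ge B_0:=C_0\max(1,\lambda^{-1})$, and set
$$\rho=B/t,\qquad u'=u/B,\qquad\hbar=(\lambda B)^{-1}.$$
Then $\theta=\rho\eta$, and the equation for $w_\lambda$ becomes
$$(\hbar D_\rho+\operatorname{Op}(\rho^{-2}\mu^+))w_\lambda=-\hbar(t/\rho)F_\lambda^+.\tag{6.2}$$
For $\rho\le2\rho_1$, $\xi\approx1$ and $|\eta|\lesssim1$, write $\rho^{-2}\mu^+=H^\flat+V\xi+K$. Here $H^\flat$ is the flat value, and $V\xi$ is the value at $\eta=0$. Explicitly, $V=-\rho^{-2}cJ(1,0)$ and
$$K=\big(J\Gamma-(J\Gamma)^\flat\big)(\eta,\eta)-2\rho^{-1}\xi J\beta\cdot\eta-\rho^{-2}c\,\xi^2\big(J(\xi,\rho\eta)-J(\xi,0)\big).$$
We cut off $H^\flat$ and $K$ in $\zeta$, cut off $V$ and $K$ to $|u'|\lesssim1$, and call the resulting symbol $H$. The part $H^\flat$ has bounded derivatives in $z$ and is within $O(c_0)$ of the second symbol in (6.1). Introduce
$$\epsilon_\rho=\max(t,R)^{-3\kappa},\quad\Lambda=1+\frac{\epsilon_\rho}\rho,\quad d=|u'|+\frac1B,\quad j=1+\Big(\frac\rho d\Big)^{\frac12},\quad k=\epsilon_\rho\rho^{1-\sigma}d^{-\sigma}.$$
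Then $\epsilon_\rho$ is small and $\int\Lambda\,d\rho\lesssim1$. Since $\langle u\rangle\approx Bd$, the assumptions (1.4)–(1.6) become
$$\begin{aligned}&|K|\lesssim\epsilon_\rho,&&|\partial_{u'}K|\lesssim\min(\epsilon_\rho j,\ \epsilon_\rho+k),&&|\partial^2_{u'}K|\lesssim\epsilon_\rho j/d,\\&|V|\lesssim\epsilon_\rho d/\rho,&&|\partial_{u'}V|\lesssim\epsilon_\rho/\rho,&&|\partial_{u'}^2V|\lesssim\epsilon_\rho j/\rho.\end{aligned}\tag{6.3}$$
The same bounds hold after applying $\rho\partial_\rho$ and $\partial_y$ several times.

**Proposition 12.** *Let $(\hbar D_\rho+\operatorname{Op}(H))w=\hbar f$ for $0<\rho\le2\rho_1$, where $w$ has frequencies $\xi\approx1$, $|\eta|\lesssim1$. Assume that one of the following holds:*

- *$\hbar\approx1$;*
- *$d\gtrsim1$ on the supports of $V$ and $K$;*
- *$|\eta|\approx1$ on the frequency support of $w$.*

*Set $e=\|f\|+\|(\Lambda+k)w\|$ and $\mathcal N=\sum_\varrho\varrho^{1/2}\|e\|_{L^2(\rho\approx\varrho)}$. Then*
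$$\big|\partial_\rho\|w\|\big|\lesssim e,\qquad\|w\|_{L^p_\rho((0,\rho_1];L^q)}\lesssim\hbar^{s-1}\mathcal N.\tag{6.4}$$

We postpone the proofs of Lemma 11 and Proposition 12.

*Proof of Proposition 8. Step 1: localization.* Let $\Pi_B=\chi(u/B)\chi(D_y/\lambda B)$. Then
$$\Pi_B-\Pi_{B/2}=\big(\chi(u')-\chi(2u')\big)\chi(2\hbar D_y)+\chi(u')\big(\chi(\hbar D_y)-\chi(2\hbar D_y)\big).$$
We call these two terms type I and type II, and we call $\Pi_{B_0}$ type 0. Each has the form $\chi_1(u')\chi_2(\hbar D_y)$.

Choose a bump function equal to $1$ on the support of $\chi_1$, which in type I vanishes near $0$. Let $\chi_*$ be its smooth truncation to frequencies $\ll\hbar^{-1}$. The truncation changes it by $O(\hbar^l\langle u'\rangle^{-l})$ for every $l$. So $|\chi_1|\le2|\chi_*|$ if $C_0$ is large. Set
$$w_*=\chi_*(u')\chi_2(\hbar D_y)w_\lambda.$$
In each of the three types,
$$\|w_*\|\lesssim\rho^{-l}\|w_\lambda\|_{(l)},\qquad l=1,\ 1-\kappa.\tag{6.5}$$

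In the definition of $H$ we take the $u'$ cutoff equal to $1$ near the support of the bump, and vanishing near $0$ in type I. Then $w_*$ meets one of the alternatives in Proposition 12. We claim that, with norms taken in $du\,dy$, its function $e$ satisfies
$$e(\rho)\lesssim\rho^{\kappa-1}t^{1/2}e_\lambda(t).\tag{6.6}$$

The source in (6.2) obeys this bound because $\|\chi_*\chi_2F\|\lesssim\rho^\kappa\|F\|_{\mathcal Y}$. To estimate the commutator, use (5.1) to write
$$\operatorname{Op}(\rho^{-2}\mu^+)=\operatorname{Op}(J\Gamma)(\hbar D_y,\hbar D_y)+\operatorname{Op}(K_1).$$
The symbols on the right are symbols in $(\xi,\theta)$, and $K_1$ and its $y$ derivatives are $O(\epsilon_\rho d/\rho)$. By (2.2) and the smoothness in $y$,
$$[\operatorname{Op}(J\Gamma),\chi_*\chi_2]\langle\hbar D_y\rangle^2=O(\hbar),\qquad[\operatorname{Op}(K_1),\chi_*\chi_2]=O(\hbar\epsilon_\rho/\rho).$$
Thus the commutator contributes at most
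$$\||\hbar D_y|^{1-\kappa}w_\lambda\|+(\epsilon_\rho/\rho)\|w_\lambda\|.\tag{6.7}$$
This is allowed in (6.6), since $t^{-1}\le\rho$. The cutoffs in $H$ add only $O(\hbar\epsilon_\rho/\rho)\|w_\lambda\|$. The term $\Lambda w_*$ is handled by (6.5).

It remains to bound $kw_*$. In type II we use $k\approx\epsilon_\rho\rho\,t^\sigma\langle u\rangle^{-\sigma}$ and $|\theta|\approx\rho$, which give $\|kw_*\|\lesssim t^{1/2}e^0_\lambda$. In the other types $\|kw_*\|\lesssim\epsilon_\rho\|w_\lambda\|$. To see this, note that either $d\gtrsim1$ or $\chi_*=O(\hbar)$ at each point, and that $d^{-\sigma}$ costs at most $\hbar^{-\sigma}$ by Bernstein's inequality. This proves (6.6), and hence
$$\mathcal N\lesssim\sum_{T\ge B}(B/T)^\kappa\|e_\lambda\|_{L^2(t\approx T)}.\tag{6.8}$$

*Step 2: the bound for $\mathcal X$.* We stop all integrals at a finite time, so that $\mathcal X<\infty$. Let $A$ be large. We integrate the first inequality in (6.4) from a time $t\approx AB$, and average over that time using (6.5). This gives
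$$\sup_{t\ge AB}\|w_*\|\lesssim A\|e^0_\lambda\|_{L^2(t\approx AB)}+\sum_{T\gtrsim AB}(B/T)^\kappa\|e_\lambda\|_{L^2(t\approx T)}.$$
On the other hand,
$$\|w_\lambda\|_{(1-\kappa)}\lesssim A\|w_\lambda\|_{(1)}+\sum_{\rm types}\ \sum_{B_0\le B\le t/A}(B/t)^{1-\kappa}\|w_*\|.$$
Schur's test and (5.2) yield $\mathcal X^2\lesssim A^2+A^{-2\kappa}(1+\mathcal X^2)$. Therefore $\mathcal X\lesssim1$, uniformly in the final time, and
$$\sum_\lambda\int e_\lambda^2\,dt\lesssim1.\tag{6.9}$$

*Step 3: summation.* Let $\|f\|_S=\|t^{-2/p}f\|_{L^p_tL^q_{u,y}}$. At a fixed time, $x\mapsto(u,ty)$ is bi-Lipschitz on the support of $\psi$. Since $0<s<1$ and $q\ge2$, Littlewood–Paley theory reduces the proposition to
$$\sum_\lambda\lambda^{2(s-1)}\|\lambda\psi_\lambda\|_S^2\lesssim1,$$
together with a bound for the frequencies $\lambda\lesssim1/t$. By Bernstein's inequality, these low frequencies contribute on $t\approx T$ at most
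$$T^{-1}\sup_{t\approx T}\|\psi\|\lesssim T^{-1/2}\|\bar\partial\psi\|_{L^2(t\approx T)},\tag{6.10}$$
which is square summable by (4.1).

For $t\in[T,2T]$ and $\lambda T\gg1$, set $B_T=\rho_1T$ and write
$$\lambda\psi_\lambda=\Pi_{B_T}w_\lambda+\chi(u/B_T)\Big[\big(1-\chi(D_y/\lambda B_T)\big)w_\lambda+v_\lambda\Big]+\big(1-\chi(u/B_T)\big)\lambda\psi_\lambda.$$
The last cutoff vanishes near the support of $\psi$, because $c_0\ll\rho_1$. So the last term is bounded by (6.10) times any power of $(\lambda T)^{-1}$.

To the two functions in brackets we apply Lemma 11, after rescaling $(t,u)$ by $T$ and taking a partition of unity in $t$. Here $\hbar=(\lambda T)^{-1}$, $k=T^{\frac12-\delta}\langle u\rangle^{-\sigma}$, and $\partial_\xi\mu^\pm\ne0$ on the respective frequency supports. The commutator with the angular cutoff is estimated as in (6.7). By (2.1), their $S$ norms on this interval are $O(\lambda^{1-s}\|e_\lambda\|_{L^2(t\approx T)})$.

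Finally, $\Pi_{B_T}w_\lambda$ is a sum of pieces of types 0, I and II, each bounded pointwise by $2|w_*|$. The type I pieces have boundedly overlapping supports in $u$. The type II pieces have dyadically separated frequencies in $y$. So their $L^q$ norms can be summed in $\ell^2$. Since $t^{-2}dt=B^{-1}|d\rho|$, Proposition 12 gives
$$\|w_*\|_S\lesssim B^{\frac1q-\frac1p-\frac12}(\lambda B)^{1-s}\mathcal N=\lambda^{1-s}\mathcal N.$$
We conclude by (6.8), (6.9) and Schur's test. ∎

## 7. Phase space bounds

We use the following theorem of Tataru [Ta2, Corollary 7.4]. Let $a(t,X,\Xi)$ be real and continuous in $t\in[0,1]$, with all derivatives of order at least two in $(X,\Xi)$ bounded. Conjugate the propagator of $D_t+a^w$ by the Bargmann transform. Then its kernel decays faster than any power of the distance to the graph of the Hamilton flow. The passage from this to a dispersive bound follows [KoT].

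**Lemma 13.** *Let $H=V(t,z)\cdot\zeta+H_1(t,z,\zeta)$ be real, with $H_1$ a bounded symbol and $z=(z_1,y)\in\mathbb R^n$. Assume that*
$$|V|+|\partial_z^lV|+|\partial_z^lH_1|\lesssim\Lambda(t),\qquad l=1,2,$$
*where $\Lambda\ge1$ and $\int\Lambda\,dt$ is small. Suppose that $\partial_\eta^2H_1$ is uniformly definite in a convex neighborhood $\Sigma$ of the support of a frequency cutoff $P$.*

*Then there is a self-adjoint $H_*$ with $(\operatorname{Op}(H)-H_*)P=O(\hbar\Lambda)$, whose propagator $U$ has the following properties. Let $\mathcal K$ be the kernel of $PU(t,t')P$, and let $\Delta=\max(\hbar,|t-t'|)$.*

*a) $|\mathcal K|\lesssim\hbar^{-n}(\hbar/\Delta)^{\frac{n-1}2}$.*

*b) Assume also that $V=0$ and $|\partial_\xi H_1|\gtrsim1$ in $\Sigma$. If $|z-z'|\gg\Delta$, or if $z_1=z_1'$, then*
$$|\mathcal K|\lesssim\hbar^{-n}\big(1+(\Delta+|z-z'|)/\hbar\big)^{-n-2}.$$

*Proof.* Mollify $H$ in $z$ on the scale $\hbar^{1/2}$ with an even kernel, and let $H_*$ be the Weyl quantization. By (2.2), both changes cost $O(\hbar\Lambda)$ at bounded frequencies. Derivatives in $z$ of order $l\ge2$ now have size $\Lambda\hbar^{1-l/2}$.

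Fix $t,t'$, and temporarily replace $V\cdot\zeta$ by $V\cdot\zeta\,\chi(\Delta\zeta/C)$, with $C$ large. Set
$$a=\hbar^{-1}H\big(t,(\hbar\Delta)^{1/2}X,(\hbar/\Delta)^{1/2}\Xi\big).$$
All derivatives of $a$ of order at least two are $O(\Lambda+\Delta^{-1})$. This bound has integral $O(1)$ between $t'$ and $t$. After a change of time variable, Tataru's theorem applies. Let $z_t(z',\zeta)$ be the position component of the flow, which is Lipschitz in $z'$. Expanding in coherent states, we obtain for every $l$
$$|\mathcal K|\lesssim\hbar^{-n}\int\Big\langle\frac{z-z_t(z',\zeta)}{(\hbar\Delta)^{1/2}}\Big\rangle^{-l}\Big\langle\frac{\operatorname{dist}(\zeta,\operatorname{supp}P)}{(\hbar/\Delta)^{1/2}}\Big\rangle^{-l}d\zeta.\tag{7.1}$$
The same theorem shows that the part of the evolved wave at frequencies $|\zeta|\ge C/2\Delta$ is $O(\hbar^\infty)$. By Duhamel's formula and Bernstein's inequality, the temporary cutoff changes $\mathcal K$ only by $O(\hbar^\infty)$. If $V=0$ there is no change at all.

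Frequencies away from the support of $P$ contribute arbitrarily high powers of $\hbar/\Delta$ to (7.1). For the remaining ones, consider the linearized flow. There $\partial_\zeta^2H=O(1)$, and the other second derivatives are $O(\Lambda)$. Hence
$$\frac{\partial y_t}{\partial\eta}=\int_{t'}^t\partial_\eta^2H_1+O\Big(|t-t'|\int\Lambda\Big).$$
It follows that $|y_t(\eta)-y_t(\tilde\eta)|\gtrsim|t-t'||\eta-\tilde\eta|$ for fixed $\xi$. Integration in $\eta$ proves (a).

In case (b) we have $|z_t-z'|\lesssim\Delta$, and the first component of $z_t-z'$ has size $|t-t'|$ in $\Sigma$. So (b) also follows from (7.1). ∎

By (a), unitarity and the $TT^*$ argument, $PU$ maps $L^2$ into $L^pL^q$ with norm $O(\hbar^{s-1})$. The commutators of $P$ with $\operatorname{Op}(H)$ and $H_*$ are $O(\hbar\Lambda)$. Therefore, if $(\hbar D_t+\operatorname{Op}(H))w=\hbar f$, Duhamel's formula gives
$$\|Pw\|_{L^pL^q}\lesssim\hbar^{s-1}\big(\|w\|_{L^\infty L^2}+\|f\|_{L^1L^2}\big).\tag{7.2}$$
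Subdividing the interval, we only need $\int\Lambda\lesssim1$ for this.

*Proof of Lemma 11.* Let $\mathcal A=\|(1+k)w\|_{L^2}+\|f\|_{L^2}$. By (2.3), cutoffs in $t$ and $\zeta$ produce errors of size $\hbar\mathcal A$. We may thus localize near a point $(t_0,\zeta_0)$, and modify $H$ for other times so that it stays close to $H_0(t_0,\cdot)$. Let $\nu$ be dual to $t$, and $\nu_0=-H_0(t_0,\zeta_0)$. Split $Pw=w_1+w_2$, where $w_2$ has time frequencies near $\nu_0$ and $w_1$ has time frequencies away from $\nu_0$.

If the localization is fine enough, $\operatorname{Op}(H)+\nu_0$ is a small perturbation of $\hbar D_t-\nu_0$ on $w_1$. Hence $\|w_1\|_{L^2}+\|\hbar D_tw_1\|_{L^2}\lesssim\hbar\mathcal A$. Bernstein's inequality in $z$ and Sobolev embedding in $t$ bound $w_1$, with a factor $\hbar^{1/2}$ to spare.

On the frequency support of $w_2$, the implicit function theorem gives
$$\nu+H=b\cdot\big(\xi+G(t,z,\nu,\eta)\big),\qquad|b|\approx1,$$
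where $b$ and $G$ have the regularity of $H$. For the symbols (6.1) with $t$ frozen, $G$ is a nonzero multiple of $|\eta|^2$ plus a function of $\nu$, the multiple depending on $\nu$. Thus $\partial_\eta^2G$ is definite. Also $|\partial_\nu G|\approx1$. By (2.3),
$$(\hbar D_u+\operatorname{Op}(G))w_2=\hbar f_2,\qquad\|w_2\|_{L^2}+\|f_2\|_{L^2}\lesssim\mathcal A.$$

Now apply Lemma 13 with $u$ as time and $(t,y)$ as space. Only derivatives of $G$ in $(t,y,\nu,\eta)$ are needed. Work on a short interval of values of $u$, and let $\tilde P$ be a cutoff in $(\nu,\eta)$ which fixes $w_2$. Define
$$\mathcal T(t):L^2_{t,y}\to L^2_{u,y},\qquad(\mathcal T(t)g)(u,y)=(\tilde PU(u,u_0)g)(t,y).$$
The kernel of $\mathcal T(t)\mathcal T(t')^*$ is $\mathcal K$. For $t=t'$, part (b) and Schur's test show that $\mathcal T(t)$ is bounded. For $t\ne t'$ we use (a) if $|t-t'|\lesssim\Delta$, and (b) otherwise. This gives
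$$\|\mathcal T(t)\mathcal T(t')^*\|_{L^1\to L^\infty}\lesssim\hbar^{-n}(\hbar/|t-t'|)^{\frac{n-1}2}.$$
The $TT^*$ argument in the variable $t$ now yields $\|\mathcal Tg\|_{L^p_tL^q_{u,y}}\lesssim\hbar^{s-1}\|g\|$. We apply Duhamel's formula in $u$, and take the square sum over the intervals. ∎

## 8. The estimate for the model evolution

Here we prove Proposition 12, writing $u$ for $u'$. By (2.3) and (6.3),
$$\|(\operatorname{Op}(H)-\operatorname{Op}(H)^*)w\|\lesssim\hbar e.\tag{8.1}$$
This proves the first part of (6.4), and shows that $\|w\|_{L^\infty L^2}\lesssim\mathcal N$.

If $\hbar\approx1$, the second part follows from Bernstein's inequality. If $d\gtrsim1$ on the supports of $V$ and $K$, it follows from (7.2). It remains to consider $|\eta|\approx1$. Choose a cutoff $P$ with $Pw=w$, and $c_1>0$ so that $\partial_\xi H_0\le-20c_1$ near its support. Set
$$\vartheta_l=\chi\big(u/(2^lc_1\rho)\big),\quad l=0,1,2,\qquad\rho_0=\max(\hbar,B^{-1}).$$

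*The regularized symbol.* For $\rho<1/B$ let $\tilde H=H$. For $\rho\ge1/B$ let
$$\tilde H=H-\vartheta_0\Big[K-K|_{u=0}+\big(V-V|_{u=0}-u\,\partial_uV|_{u=0}\big)\xi\Big].$$
By (6.3) the bracket is $O(\epsilon_\rho\rho)$ for $|u|\lesssim\rho$, and its $u$ derivative is $O(\epsilon_\rho)$ for $|u|\approx\rho$. Where $d\gtrsim\rho$, (6.3) bounds all second derivatives of $H$ by $\Lambda$. Hence $\tilde H$ satisfies the hypotheses of Lemma 13, after splitting the time interval into boundedly many parts. Let $U$ be the corresponding propagator.

For $\rho\le\rho_0$ we have $H-\tilde H=O(\hbar)$, so (7.2) gives the desired bound there. From now on $\rho\gtrsim\rho_0$. We shall often use that $\int_{\rho_0}^1\hbar\rho^{-2}d\rho\lesssim1$.

*A localized energy estimate.* We claim that
$$\int_{\rho\gtrsim\rho_0}\rho^{-1}\|\vartheta_2w\|^2d\rho\lesssim\mathcal N^2.\tag{8.2}$$
Let $q_0$ be the bounded function of $u/\rho$ with $\partial_uq_0=\rho^{-1}\vartheta_2^2$. Taylor expansion in (2.2) gives
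$$\partial_\rho q_0+\frac i\hbar[\operatorname{Op}(H),q_0]=\rho^{-1}\vartheta_2\Big(\operatorname{Op}(\partial_\xi H)-\frac u\rho\Big)\vartheta_2+O(\hbar\rho^{-2}).$$
On the support of $\vartheta_2$ we have $|u|\le8c_1\rho$ and $d\lesssim\rho$. Thus $\partial_\xi H=\partial_\xi H_0+O(c_0+\epsilon_\rho)$ there. Moreover, $\vartheta_2w$ is localized near the support of $P$, up to $O(\hbar/\rho)\|w\|$. Using (8.1), we obtain
$$\frac d{d\rho}\langle q_0w,w\rangle\le-c_1\rho^{-1}\|\vartheta_2w\|^2+C\hbar\rho^{-2}\|w\|^2+Ce\|w\|.$$
Integration proves (8.2).

The same computation applies to $\tilde H$ and the function $PU(\rho,\rho')g$, with $k=0$. It gives
$$\int_{\rho\gtrsim\rho_0}\rho^{-1}\|\vartheta_2PU(\rho,\rho')g\|^2d\rho\lesssim\|g\|^2.\tag{8.3}$$

We now split $w=P(\vartheta_1w)+P((1-\vartheta_1)w)$. The commutator has the form
$$\hbar^{-1}[\hbar D_\rho+\operatorname{Op}(H),\vartheta_1]w=\rho^{-1}\vartheta_2g_1+O(\hbar\rho^{-2})\|w\|,\qquad\|g_1\|\lesssim\|\vartheta_2w\|.\tag{8.4}$$

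*The crossing region.* Localize $\vartheta_1w$ to $\rho\approx\varrho$, and rescale $(\rho,z)$ by $\varrho$. Before commuting with $\vartheta_1$, we may cut off $V\xi+K$ to $|u|\lesssim\varrho$ and to bounded frequencies. By (6.3), Lemma 11 then applies with parameter $\hbar/\varrho$ and weight $\varrho k$. Returning to the original scale by means of (2.1), we get
$$\|P(\vartheta_1w)\|_{L^pL^q(\rho\approx\varrho)}\lesssim\hbar^{s-1}\Big(\varrho^{\frac12}\|e\|_{L^2(\rho\approx\varrho)}+\varrho^{-\frac12}\|\vartheta_2w\|_{L^2(\rho\approx\varrho)}+\frac\hbar\varrho\mathcal N\Big).$$
By (8.2), the right side is square summable over $\varrho\gtrsim\rho_0$.

*The remaining region.* The symbols $H$ and $\tilde H$ agree on the support of $1-\vartheta_1$, and differ by $O(\rho)$ elsewhere. So $\operatorname{Op}(H-\tilde H)(1-\vartheta_1)=O(\hbar)$. With (8.4), this gives
$$(\hbar D_\rho+\operatorname{Op}(\tilde H))(1-\vartheta_1)w=\hbar\big(f_1-\rho^{-1}\vartheta_2g_1\big),\qquad\|f_1\|_{L^1L^2}+\|\rho^{-1/2}g_1\|_{L^2}\lesssim\mathcal N.$$
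We apply $P$ and use Duhamel's formula. The initial value, $f_1$ and the commutator with $P$ are handled as in (7.2). For the last source term, the dual of (8.3) gives
$$\Big\|\int U(\rho,\rho')P\vartheta_2g_1\frac{d\rho'}{\rho'}\Big\|\lesssim\mathcal N.$$
Combined with the Strichartz bound for $U$, this estimates the untruncated Duhamel integral. Since $p>2$, the Christ–Kiselev lemma [ChK] gives the same bound for the retarded integral. This completes the proofs of Proposition 12 and Theorem 3. ∎

## 9. Applications and an example

*Proof of Theorem 4.* We recall [LR, Theorem 1.1], for a fixed decay exponent $0<\gamma\le1/2$ and data of size $\epsilon$. In global wave coordinates,
$$g_{\alpha\beta}=m_{\alpha\beta}+\tilde\chi(r/t)\tilde\chi(r)\frac Mr\delta_{\alpha\beta}+h^1_{\alpha\beta},\qquad|M|\le\epsilon,$$
where $\tilde\chi$ vanishes below $1/2$ and equals $1$ above $3/4$. For the Minkowski vector fields $\mathcal Z$, up to an order determined by the regularity of the data,
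$$|\mathcal Z^Ih^1|\lesssim\epsilon\tau^{-1+C\epsilon}\langle(r-t)_+\rangle^{-\gamma},\qquad|\partial\mathcal Z^Ih^1|\lesssim\epsilon\tau^{-1+C\epsilon}\langle u\rangle^{-1/2}.\tag{9.1}$$
In $\mathcal W$ our fields $Z$ are combinations of these with bounded symbol coefficients. So (1.3) and (1.4) hold, with room to spare. Conditions (1.5) and (1.6) then follow where $\langle u\rangle\gtrsim t$.

In the region $r\ge\max(1,3t/4)$, write
$$|g|^{1/2}g^{-1}=m^{-1}-\frac{2M}r\,\partial_t\otimes\partial_t+\mathfrak h.$$
Then $\mathfrak h$ satisfies (9.1), and the wave coordinate condition reads $\partial_\alpha\mathfrak h^{\alpha\beta}=0$. Let $\varpi$ be $du$ or $r\,d\omega$, whose components depend only on $\omega$. As in [LR], the condition expresses $\partial_r\mathfrak h(du,\varpi)$ through tangential derivatives, that is, through $\tau^{-1}\mathcal Z\mathfrak h$. We differentiate this identity, and also integrate it from $r=\infty$. In $\mathcal W$ this gives
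$$|Z^I\mathfrak h(du,\varpi)|\lesssim\epsilon t^{-1-\gamma+C\epsilon}\langle u\rangle,\qquad|Z^I\partial_r^2\mathfrak h(du,du)|\lesssim\epsilon t^{-2+C\epsilon}\langle u\rangle^{-1/2}.$$

To remove the mass term we use, as in [Li], the variables $r^*=r+M\tilde\chi(r)\log r$ and $u^*=t-r^*$. Then
$$\Big(m^{-1}-\frac{2M}r\partial_t\otimes\partial_t\Big)(du^*,du^*)=\frac{M^2}{r^2},$$
and the corresponding mixed angular components vanish. Replacing $du$ by $du^*$ changes the components of $\mathfrak h$ by $O(\mathfrak h/r)$. Replacing the fields $Z$ by their starred versions costs powers of $\log t$. Multiplication by $|g|^{-1/2}$ preserves (1.5) and (1.6), in view of (1.4). Hence (1.3)–(1.6) hold with $\delta=\gamma/4$. ∎

*Proof of Corollary 5.* Following [BS] and [LT], we show that $\|\phi(t)\|_{L^6}\to0$. For each multiplier $X+b$ of Section 3, the nonlinearity adds a potential energy to the boundary terms. It also adds the bulk term $(b-\frac16\operatorname{div}X)\phi^6$. This is nonnegative in every case, and for the multiplier in (3.2) it is $\gtrsim\tau^{-3}(t+r)^2\phi^6$. So the $E$ and $G$ norms of $\phi$ on $[0,\infty)$ are finite, as is the bulk integral from (3.2).

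Let $\mathcal E(t)$ be the flat boundary term associated with (3.2) and the weight $\tau^{-2}$, including the potential energy. For $t\ge1$ it controls $\int\phi^6$ and the energy in $r\le t/2$. The boundary errors due to $h$ are therefore $O(\epsilon\mathcal E+t^{-\delta})$. The space-time errors are integrable on $[0,\infty)$. Hence $\mathcal E(t_2)\lesssim\mathcal E(t_1)+o(1)$ for $t_2\ge t_1\to\infty$.

The part of $\mathcal E$ in $r\le2t$ is integrable against $dt/t$. The part in $r\ge2t$ tends to zero, by the energy inequality in $\{r\ge R+3t/2\}$ with $R\to\infty$. Thus $\liminf\mathcal E=0$, and so $\mathcal E\to0$.

Now use (1.8) from a large initial time, with
$$\|\phi^5\|_{L^1L^2}\le\|\phi\|_{L^\infty L^6}\|\phi\|_{L^4L^{12}}^4.$$
A continuity argument gives $\phi\in L^4L^{12}\cap L^5L^{10}$. Scattering follows from Duhamel's formula and Theorem 2. ∎

*The example in Remark 6.* Let $n=3$ and $g=\Omega_0^2m$. For a sparse sequence of large $T$, set
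$$\Omega_0=1+\epsilon\,r^{-1}T^{1/2}\langle u\rangle^{1/2}\chi(u/T^{1/2}),\qquad T\le t\le2T,$$
and cut the perturbation off to $T/2\le t\le3T$. Up to constants, all our assumptions hold with $\delta=1/4$, except that the second part of (1.4) holds only with $\delta=0$.

Since $\Box\Omega_0=0$ for $T\le t\le2T$, the function $\phi=(t-T)/\Omega_0$ solves $\Box_g\phi=0$ there. Cut off its data at time $T$ to $|x|\lesssim T$, so that the energy is $O(T^3)$ and the solution is unchanged near the cone. At time $2T$ we have $|\partial_r\phi|\approx\epsilon T^{1/2}|u|^{-1/2}$ for $1\le|u|\le T^{1/2}$. The energy is then $\gtrsim\epsilon^2T^3\log T$. So (1.8) fails for $(p,q,s)=(\infty,2,1)$.
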